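\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amssymb,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\mathbf e}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal exponents for unbounded potentials]{The optimal exponents in inverse boundary problems for Schr\"odinger and polyharmonic operators with unbounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exponent $\frac n{2m}$ in the uniqueness theorem for the inverse boundary problem for $(-\Delta)^m+q$, $n>2m$, cannot be lowered, for any $m\ge1$. We construct a real potential, which misses $L^{\frac n{2m}}$ by a power of a logarithm, such that the Dirichlet problem is well posed and all solutions vanish on a prescribed subdomain. Bounded potentials placed in this subdomain are undetectable. When the Dirichlet--to--Neumann map is known at all energies, we show that the optimal exponent is $\min(2,\frac n{2m})$.
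\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m\ge1$ and $n>2m$, and a bounded open set $\Omega\subset\R^n$ with smooth boundary. For $u\in H^m(\Omega)$ we write
\[
\gamma u=(\p_\nu^ju|_{\p\Omega})_{0\le j<m}\in\mathcal B:=\prod_{j=0}^{m-1}H^{m-j-1/2}(\p\Omega),\qquad
a(u,v)=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\int_\Omega\p^\alpha u\,\overline{\p^\alpha v}\,dx.
\]
Let $q\in L^1(\Omega)$ vanish near $\p\Omega$. Let $X_q$ be the space of those $u\in L^1(\Omega)$ which are of class $H^m$ near $\p\Omega$ and satisfy $qu\in L^1(\Omega)$. Given $\lambda\in\C$ and $f\in\mathcal B$, consider the problem
\begin{equation}\label{dir}
((-\Delta)^m+q-\lambda)u=0\quad\text{in }\mathcal D'(\Omega),\qquad\gamma u=f.
\end{equation}
We call it \emph{well posed} if for each $f$ it has exactly one solution $u\in X_q\cap H^m(\Omega)$, and $\|u\|_{H^m}\le C\|f\|_{\mathcal B}$. The Dirichlet--to--Neumann map is then given by
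\begin{equation}\label{dn}
\langle\Lambda_q(\lambda)f,\overline g\rangle=a(u,v)-\lambda\int_\Omega u\overline v\,dx,
\end{equation}
where $v\in H^m(\Omega)$ is an extension of $g\in\mathcal B$ supported close to $\p\Omega$; see Appendix \ref{app}. We put $\Lambda_q=\Lambda_q(0)$. For $q\in L^{\frac n{2m}}$ this is the usual variational definition.

Krupchyk and Uhlmann \cite[Theorem 1.1]{KU} proved that two complex potentials in $L^{\frac n{2m}}(\Omega)$, for which $0$ is not a Dirichlet eigenvalue, coincide if their Dirichlet--to--Neumann maps do. For $m=1$ this is due to Lavine and Nachman, see \cite{Na,DKS}, following \cite{SU} for bounded potentials and \cite{Ch} for $L^p$, $p>\frac n2$. Later work has allowed coefficients of negative smoothness \cite{AI,BFG}, and has reached the critical class $W^{1,n}$ for conductivities \cite{CJLT}. In the plane, uniqueness is now known for $L^p$ potentials for every $p>1$, see \cite{CW,Fe}.

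Is $\frac n{2m}$ the true threshold? In \cite{KU} this exponent is motivated by its role in unique continuation \cite{JK}. For $m=1$, nontrivial compactly supported solutions do exist below the threshold, by Kenig and Nadirashvili \cite{KN} for $L^1$ potentials and by Koch and Tataru \cite{KT} for $L^p$, $p<\frac n2$. These constructions control a single solution, however, whereas non-uniqueness in the inverse problem concerns all solutions at once. The counterexamples for potentials due to Greenleaf, Lassas and Uhlmann \cite{GLU1} blow up along a hypersurface and are not integrable. The cloaks of \cite{GLU2}, and the recent counterexample \cite{OA} with bounded measurable conductivities, modify the leading coefficients. To our knowledge the question has remained open, also for $m=1$.

Our main result answers it in all orders and all dimensions $n>2m$. Below, $D\Subset\Omega$ is an arbitrary nonempty open set with smooth boundary, and functions on $D$ are extended by zero.

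\begin{thm}\label{thm1}
Let $N>n$ and $\varepsilon>0$. There is a real potential $Q$, compactly supported in $\{x\in\Omega\setminus D:\dist(x,D)<\varepsilon\}$ and smooth off $\p D$, such that
\begin{equation}\label{orlicz}
\int_\Omega\frac{|Q|^{\frac n{2m}}}{\log^N(e+|Q|)}\,dx<\varepsilon,
\end{equation}
and such that the following holds for every $q\in L^\infty(D)$. The Dirichlet problem for $(-\Delta)^m+Q+q$ at $\lambda=0$ is well posed. Its solution is unique even in $X_{Q+q}$, is smooth in $\Omega$, vanishes in $D$, and does not depend on $q$. In particular,
\[
\Lambda_{Q+q}=\Lambda_Q\qquad\text{for all }q\in L^\infty(D).
\]
\end{thm}

By \eqref{orlicz}, $Q\in L^p$ for every $p<\frac n{2m}$. Hence uniqueness fails near every potential.

\begin{cor}\label{cor}
Let $1\le p<\frac n{2m}$, $q_1,q_2\in L^p(\Omega)$ and $\varepsilon>0$. There are potentials $\tilde q_1,\tilde q_2$ with well posed Dirichlet problems such that $\|\tilde q_j-q_j\|_{L^p}<\varepsilon$ and $\Lambda_{\tilde q_1}=\Lambda_{\tilde q_2}$.
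\end{cor}

We next allow measurements at all energies. For real $q$, let $H_q$ be the operator $(-\Delta)^m+q$ on $L^2(\Omega)$ with the maximal domain
\[
\{u\in X_q\cap L^2(\Omega):\ \gamma u=0,\ ((-\Delta)^m+q)u\in L^2(\Omega)\}.
\]
If $H_q$ is self-adjoint and $\lambda$ is not in its spectrum, then \eqref{dir} has exactly one solution in $X_q\cap L^2$, and \eqref{dn} defines $\Lambda_q(\lambda)$. Uniqueness from spectral data is known for $m=1$ and bounded \cite{NSU,Is} or $L^{n/2}$ potentials \cite{Po}, and for general $m$ and bounded potentials \cite{KP}. The next two theorems show that the optimal exponent for the data $\Lambda_q(\lambda)$, $\lambda\notin\R$, is
\[
p_*=\min\Big(2,\frac n{2m}\Big).
\]

\begin{thm}\label{thm2}
There is a real potential $Q\in\bigcap_{1\le p<p_*}L^p(\Omega)$, supported arbitrarily close to $\p D$ and smooth off $\p D$, with the following properties. For every real $q\in L^\infty(D)$, the operator $H_{Q+q}$ is self-adjoint, has compact resolvent, and commutes with multiplication by $1_D$. The Dirichlet problem is well posed for $\lambda$ outside its spectrum, and
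\[
\Lambda_{Q+q}(\lambda)=\Lambda_Q(\lambda),\qquad\lambda\notin\operatorname{spec}H_{Q+q}\cup\operatorname{spec}H_Q.
\]
For any given $p<p_*$, the norm $\|Q\|_{L^p}$ can be made arbitrarily small.
\end{thm}

\begin{thm}\label{thm3}
Let $q_1,q_2\in L^{p_*}(\Omega)$ be real and vanish near $\p\Omega$, and let $H_{q_1}$, $H_{q_2}$ be self-adjoint. If $\Lambda_{q_1}(\lambda)=\Lambda_{q_2}(\lambda)$ for all $\lambda\notin\R$, then $q_1=q_2$.
\end{thm}

In particular, in $\R^3$ a potential which belongs to $L^p$ for all $p<\frac32$ can be an impenetrable barrier for the Schr\"odinger equation at every energy. For $n>4m$ the fixed energy problem and the problem with all energies have different thresholds.

Let us state the limits of these results. The potential $Q$ hides the contents of $D$, but we do not claim that $\Lambda_Q=\Lambda_0$. The range $0<N\le n$ in \eqref{orlicz} is left open. Our potentials violate G\aa rding's inequality, and the well-posedness in Theorem \ref{thm1} refers to the homogeneous equation \eqref{dir}.

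The potential $Q$ is a union of small wells accumulating at $\p D$. Each well is slightly deeper than is needed to bind one state, and it acts on solutions as a strong repulsive scatterer. A well of radius $\rho$ contributes only $O(\rho^{n-2mp})$ to $\int|Q|^p$, which explains the exponent. Several ideas here are classical. Resonant wells approximate point interactions \cite{AGHH}, and many small scatterers produce an effective potential \cite{CM,FHT}. We do not pass to such limits, as we need an exact statement about one fixed potential. Instead we show that the quadratic form becomes coercive once one explicit mode in each well is reflected, in the spirit of $T$-coercivity \cite{BCZ}. This reflection is local, so weighted estimates of Agmon type \cite{Ag} apply. The resulting decay outweighs the resonant amplification inside the wells. The proof of Theorem \ref{thm3} is a short application of Isozaki's method \cite{Is}.

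Section \ref{s2} constructs a resonant potential in the unit ball. In Section \ref{s3} we assemble $Q$ from its rescaled copies and prove the weighted estimates. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. Appendix \ref{app} collects the elementary facts on \eqref{dn} that we use.

\section{A resonant potential in the unit ball}\label{s2}

Put $s=n-2m>0$ and $B_r=B(0,r)$. We write $a_O$ for the form $a$ with integration over a set $O$, and omit $O$ when it is clear. Fix $W\in C_0^\infty(B_1)$ with $W\ge0$, $W\ne0$. For $0<\rho\le1$ let
\[
W_\rho(x)=\rho^{-2m}W(x/\rho),\qquad
\omega(\rho)=\begin{cases}1,&n<4m,\\ \log(e/\rho),&n=4m,\\ \rho^{4m-n},&n>4m.\end{cases}
\]
The constants in this section depend only on $n$, $m$ and $W$. We start with a single well.

\begin{lem}\label{well}
There are $R_0\ge2$ and $\theta<1$ with the following property. If $R_0\rho\le r\le1$, then there exist $\mu\in[C^{-1},C]$ and a real $\psi\in H_0^m(B_r)$ such that $(-\Delta)^m\psi=\mu W_\rho\psi$ in $B_r$, $a(\psi,\psi)=1$, and
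\begin{gather}
\mu\int W_\rho|v|^2\le\theta\,a(v,v)\quad\text{for }v\in H_0^m(B_r),\ a(v,\psi)=0,\label{gap}\\
C^{-1}\rho^{s/2}\le\int W_\rho\psi\le\int W_\rho|\psi|\le C\rho^{s/2},\qquad
\|\psi\|_{L^2}^2\le C\rho^s\omega(\rho).\label{size}
\end{gather}
\end{lem}

\begin{proof}
We rescale so that the well has radius $1$ and the ball has radius $R=r/\rho$. The Dirichlet Green function of $(-\Delta)^m$ in $B_R$ is
\[
\mathcal G_R(x,y)=c|x-y|^{-s}-R^{-s}H(x/R,y/R),
\]
where $c>0$ and $H$ is bounded on $B_1\times B_{1/2}$. The compact self-adjoint operators $A_R=W^{1/2}\mathcal G_RW^{1/2}$ on $L^2(\{W>0\})$ therefore converge in norm, as $R\to\infty$, to an operator with a strictly positive kernel. By the Perron--Frobenius theorem, the largest eigenvalue of the limit is simple and has a positive normalized eigenfunction $\varphi_\infty$.

Hence, for large $R$, the largest eigenvalue $1/\mu$ of $A_R$ is simple and comparable to $1$, and all the others are at most $\theta/\mu$ for a fixed $\theta<1$. Its real normalized eigenfunction $\varphi_R$ can be chosen to converge to $\varphi_\infty$.

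Set $\psi=\mu^{1/2}\mathcal G_RW^{1/2}\varphi_R$. Then $W^{1/2}\psi=\mu^{-1/2}\varphi_R$, so $(-\Delta)^m\psi=\mu W\psi$ and $a(\psi,\psi)=\mu\int W\psi^2=1$. The operator $\mathcal G_RW$ is self-adjoint on $(H_0^m(B_R),a)$ and has the same nonzero eigenvalues as $A_R$. This gives \eqref{gap}.

Next, $\int W\psi=\mu^{-1/2}\int W^{1/2}\varphi_R$ has a positive limit, and $\int W|\psi|\le C$. We have $\|\psi\|_{L^2(B_2)}\le C$ by the Sobolev inequality, and $|\psi(x)|\le C|x|^{-s}$ for $2\le|x|\le R$ by the formula for $\mathcal G_R$. Returning to the original scale replaces $\psi$ by $\rho^{-s/2}\psi(\cdot/\rho)$, and \eqref{size} follows.
\end{proof}

We now put many wells into $B=B_1$. Let $M$ be a large integer, and let $x_j$ run over $M^{-1}\mathbb Z^n\cap B_{1/2}$. With $r=1/(3M)$, the balls $O_j=B(x_j,r)$ are disjoint and contained in $B_{2/3}$. Assume that
\begin{equation}\label{param}
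M\ge M_0,\qquad\sigma:=M^n\rho^s\le\sigma_0,
\end{equation}
where $M_0$ is large and $\sigma_0$ is small. Since $(M\rho)^n\le\sigma$, Lemma \ref{well} applies. Let $W_j$ and $\psi_j$ be the translates of $W_\rho$ and $\psi$ to $O_j$, extended by zero. Define
\[
V=-(1+\sigma)\mu\sum_jW_j,\qquad a_V(u,v)=a_B(u,v)+\int_BVu\overline v,\qquad\e_j=\sigma^{-1/2}\psi_j.
\]
Then $a_V(\e_j,\e_l)=-\delta_{jl}$. For $u\in H^m(B)$ set
\begin{equation}\label{bracket}
[u]_B^2=a_V(u,u)+2\sum_j|a_V(u,\e_j)|^2.
\end{equation}
Each such $u$ has a unique decomposition
\begin{equation}\label{decomp}
u=w+\sum_jz_j\e_j,\qquad a(w,\e_j)=0\ \text{ for all }j.
\end{equation}

\begin{prop}\label{cell}
For suitable $M_0$ and $\sigma_0$, and uniformly under \eqref{param},
\begin{equation}\label{equiv}
C^{-1}[u]_B^2\le\|w\|_{H^m(B)}^2+\sum_j|z_j|^2\le C[u]_B^2.
\end{equation}
Moreover,
\begin{equation}\label{cellbounds}
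\begin{gathered}
\|u\|_{H^m(B)}^2\le C\sigma^{-1}[u]_B^2,\qquad\|Vu\|_{L^1(B)}\le C[u]_B,\\
\|u\|_{L^2(B)}^2\le C(1+M^{-n}\omega(\rho))[u]_B^2.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
In $O_j$ write $w=g_j+v_j$, where $(-\Delta)^mg_j=0$ and $v_j\in H_0^m(O_j)$. This splitting is $a_{O_j}$-orthogonal, so $a(v_j,\psi_j)=0$ and $a(v_j,v_j)\le a_{O_j}(w,w)$. The interior estimate for $g_j$ and Poincar\'e's inequality for $v_j$ give
\begin{equation}\label{interior}
\sup_{\supp W_j}|g_j|^2\le Cr^{-n}\|g_j\|_{L^2(O_j)}^2\le CM^n\|w\|_{H^m(O_j)}^2.
\end{equation}
Thus $\int W_j|g_j|^2\le C\sigma\|w\|^2_{H^m(O_j)}$. We combine this with \eqref{gap} and sum over $j$. For small $\sigma_0$ we obtain a fixed $\theta'<1$ such that
\begin{equation}\label{aw}
\int|V||w|^2\le\theta'a(w,w)+C\sigma\|w\|_{H^m(B)}^2.
\end{equation}

Put $\ell_j(w)=-a_V(w,\e_j)=(1+\sigma)\mu\int W_j\e_jw$. Since $\mu\int W_j\psi_jv_j=a(v_j,\psi_j)=0$, we may replace $w$ by $g_j$ in this integral. By \eqref{size} and \eqref{interior},
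\begin{equation}\label{lj}
\sum_j|\ell_j(w)|^2\le C\|w\|_{H^m(B)}^2.
\end{equation}

A polynomial $\pi$ of degree less than $m$ satisfies $a(\pi,\e_j)=0$. By \eqref{size},
\[
\ell_j(\pi)=c_\rho M^{-n/2}\big(\pi(x_j)+O(\rho)\|\pi\|_{H^m(B)}\big),\qquad C^{-1}\le c_\rho\le C.
\]
Here $\rho\le1/M$. The Riemann sums $M^{-n}\sum|\pi(x_j)|^2$ converge to $\int_{B_{1/2}}|\pi|^2$, uniformly on bounded sets of such polynomials. For large $M_0$ it follows that $\sum|\ell_j(\pi)|^2\ge c\|\pi\|_{H^m(B)}^2$.

Choose $\pi$ with $\|w-\pi\|^2_{H^m(B)}\le Ca(w,w)$, and apply \eqref{lj} to $w-\pi$. This gives
\begin{equation}\label{poinc}
\|w\|_{H^m(B)}^2\le C\Big(a(w,w)+\sum_j|\ell_j(w)|^2\Big).
\end{equation}

We have $a_V(u,\e_j)=-(\ell_j(w)+z_j)$, and completing the square,
\[
a_V(u,u)=a_V(w,w)+\sum_j|\ell_j(w)|^2-\sum_j|\ell_j(w)+z_j|^2.
\]
Consequently
\[
[u]_B^2=a_V(w,w)+\sum_j|\ell_j(w)|^2+\sum_j|\ell_j(w)+z_j|^2.
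\]
After decreasing $\sigma_0$, we get \eqref{equiv} from \eqref{aw}, \eqref{lj} and \eqref{poinc}.

Finally, the $\e_j$ have disjoint supports, there are $O(M^n)$ of them, and
\[
\|\e_j\|_{H^m}^2\le C\sigma^{-1},\qquad\|\e_j\|_{L^2}^2\le CM^{-n}\omega(\rho),\qquad\|V\e_j\|_{L^1}\le CM^{-n/2}.
\]
Also $\|Vw\|_{L^1}^2\le\|V\|_{L^1}\int|V||w|^2\le C\|w\|_{H^m}^2$. These bounds and \eqref{equiv} imply \eqref{cellbounds}.
\end{proof}

\section{The shielding potential and weighted estimates}\label{s3}

Let $\Sigma=\p D$ and $d(x)=\dist(x,\Sigma)$. We treat simultaneously the two cases
\[
U=\Omega\setminus\overline D\qquad\text{and}\qquad U=\Omega\setminus\Sigma.
\]
Choose $\delta>0$ so small that $3\delta<\min(1,\dist(\Sigma,\p\Omega))$ and the signed distance to $\Sigma$ is smooth in $\{d<3\delta\}$. Fix $\beta,\kappa\in(0,1)$. For $k\ge1$ put
\[
t_k=\delta k^{-\beta},\qquad h_k=t_k-t_{k+1},\qquad S_k=\{x\in U:t_{k+1}<d\le t_k\}.
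\]
Also put $S_0=\{x\in U:d>\delta\}$ and $h_0=1$. Then $h_k$ is comparable to $k^{-1-\beta}$, and $\sum h_k<\infty$.

For $k\ge1$ take a maximal $h_k$-separated subset of $\{x\in U:d=t_k-h_k/2\}$. The open balls of radius $h_k/4$ centered at its points will be called the \emph{cells} of $S_k$. They are disjoint, lie in $S_k$, and their number is $O(h_k^{1-n})$. The concentric balls of radius $2h_k$ cover $S_k$. No cell meets the \emph{gap}
\[
G_k=\{x\in U:t_k-h_k/4\le d\le t_k\}.
\]

Let
\[
\rho_k=\rho_0\exp(-k^\kappa),\qquad k\ge1,
\]
and let $M_k\ge M_0$ be integers with $\sigma_k:=M_k^n\rho_k^s\le\sigma_0$. The number $\rho_0$ and the $M_k$ will be specified later. In a cell $\cC=B(y,b)$ of $S_k$ define
\[
Q(x)=b^{-2m}V\Big(\frac{x-y}b\Big),
\]
where $V$ is built with the parameters $(M_k,\rho_k)$. Put $Q=0$ outside the cells. Then $Q$ is smooth off $\Sigma$, and it vanishes within distance $ch_k$ of $G_k$. With constants independent of $\rho_0$ and $M_k$,
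\begin{equation}\label{Qsize}
\sup_{S_k}|Q|\le C(h_k\rho_k)^{-2m},\qquad|S_k\cap\supp Q|\le Ch_kM_k^n\rho_k^n.
\end{equation}

Write $P=(-\Delta)^m+Q$ and $a_Q(u,v)=a(u,v)+\int Qu\overline v$. Let $\mathcal M$ be the collection of all rescaled modes $b^{-s/2}\e_j((\cdot-y)/b)$, over all cells. They have disjoint supports, and $a_Q(\e,\e)=-1$ for $\e\in\mathcal M$. Define $[u]_\cC$ as in \eqref{bracket}, using the modes in $\cC$. Thus $[u]_\cC^2=b^s[u(y+b\,\cdot)]_B^2$.

Our local energies are $E_0(u)=\|u\|_{H^m(S_0)}^2$ and, for $k\ge1$,
\[
E_k(u)=\sum_{i=0}^mh_k^{2(i-m)}\|\nabla^iu\|_{L^2(S_k\setminus\bigcup\cC)}^2+\sum_{\cC\subset S_k}[u]_\cC^2.
\]
We rescale \eqref{cellbounds} and sum over the $O(h_k^{1-n})$ cells. For $k\ge1$ this gives
\begin{align}
\|u\|_{H^m(S_k)}^2&\le C\sigma_k^{-1}E_k(u),\label{b1}\\
\|u\|_{L^2(S_k)}^2&\le Ch_k^{2m}(1+M_k^{-n}\omega(\rho_k))E_k(u),\label{b2}\\
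\|Qu\|_{L^1(S_k)}&\le Ch_k^{1/2-m}E_k(u)^{1/2}.\label{b3}
\end{align}

Let $\cH$ be the Hilbert space of those $u\in H^m_{\rm loc}(U)$ with $\sum_{k\ge0}E_k(u)<\infty$ and $\gamma u=0$ on $\p\Omega$. Let $\cH_0$ be the subspace of functions vanishing near $\Sigma$. Extending by zero, we regard $\cH_0$ as a subspace of $H_0^m(\Omega)$.

Let $\eta_K$ be a smooth function of $d$ which equals $1$ for $d\ge t_K$ and $0$ for $d\le t_K-h_K/4$, with $0\le\eta_K\le1$ and $|\nabla^i\eta_K|\le C_ih_K^{-i}$. Then $\eta_Ku\to u$ in $\cH$, so $\cH_0$ is dense in $\cH$.

For $v\in\cH_0$ define the reflection
\[
Jv=v+2\sum_{\e\in\mathcal M}a_Q(v,\e)\,\e.
\]
The sum is finite. Since $a_Q(Jv,\e)=-a_Q(v,\e)$, we have $J^2=I$ and $[Jv]_\cC=[v]_\cC$ for each cell. Also $Jv=v$ outside the cells, so $E_k(Jv)=E_k(v)$.

\begin{lem}\label{coercive}
For $v\in\cH_0$,
\[
C^{-1}\sum_kE_k(v)\le a_Q(v,Jv)\le C\sum_kE_k(v).
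\]
The form $a_Q$ extends continuously to $\cH$. For each bounded antilinear functional $F$ on $\cH$ there is a unique $u\in\cH$ with $a_Q(u,v)=F(v)$ for all $v\in\cH$, and $\|u\|_\cH\le C\|F\|$.
\end{lem}

\begin{proof}
We have
\[
a_Q(v,Jv)=a_{\Omega\setminus\bigcup\cC}(v,v)+\sum_\cC[v]_\cC^2,
\]
which gives the upper bound. Let $w\in H_0^m(\Omega)$ be obtained from $v$ by removing its components along the modes, as in \eqref{decomp}. By \eqref{equiv},
\[
a_Q(v,Jv)\ge c\,a(w,w)+c\sum_{k\ge1}\sum_{\cC\subset S_k}h_k^{-2m}\|w\|_{L^2(\cC)}^2.
\]
For a cell $\cC\subset S_k$, let $\cC^*$ be the concentric ball of radius $2h_k$. Poincar\'e's inequality, applied to $w$ extended by zero, gives
\[
\sum_{i=0}^mh_k^{2(i-m)}\|\nabla^iw\|_{L^2(\cC^*)}^2\le C\big(a_{\cC^*}(w,w)+h_k^{-2m}\|w\|_{L^2(\cC)}^2\big).
\]
The balls $\cC^*$ cover $\bigcup_{k\ge1}S_k$. They have bounded overlap, because $h_k/t_k\to0$ and $h_{k+1}/h_k\to1$. Moreover $E_0(w)\le Ca(w,w)$. As $w=v$ outside the cells, the lower bound follows.

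The Hermitian form $(u,v)\mapsto a_Q(u,Jv)$ thus extends to an equivalent scalar product on $\cH$, and $J$ extends to a bounded involution. The remaining assertions follow from the Riesz representation theorem.
\end{proof}

The following estimate is the main step. It applies to all integrable solutions, with no a priori control of their energy.

\begin{prop}\label{agmon}
There is $\tau>0$ with the following property. Let $F\in L^2(U)$, and let $F_k\ge0$ be numbers such that
\[
\Big|\int_{S_k}F\overline v\Big|\le F_kE_k(v)^{1/2},\qquad v\in\cH_0,\quad k\ge0.
\]
Let $Pu=F$ in $\mathcal D'(U)$. Assume that either $u\in\cH$, or $u\in L^1(U)$ is of class $H^m$ near $\p\Omega$ and $\gamma u=0$. Then for every real sequence with $|\phi_{k+1}-\phi_k|\le\tau$,
\begin{equation}\label{weighted}
\sum_{k\ge0}e^{2\phi_k}E_k(u)\le C\sum_{k\ge0}e^{2\phi_k}F_k^2.
\end{equation}
In particular, $F=0$ implies $u=0$ in $U$.
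\end{prop}

\begin{proof}
Since $Q$ is smooth in $U$, we have $u\in H^m_{\rm loc}(U)$, and $a_Q(u,v)=\int F\overline v$ for $v\in\cH_0$. Set
\[
\Gamma_k^2=\sum_{i=0}^mh_k^{2(i-m)}\|\nabla^iu\|_{L^2(G_k)}^2\le E_k(u).
\]
This sequence grows at most polynomially in $k$. For $u\in\cH$ it is bounded. For $u\in L^1$, we use $(-\Delta)^mu=F$ within distance $ch_k$ of $G_k$. Interior estimates then give $\Gamma_k\le Ch_k^{-C}(\|u\|_{L^1}+\|F\|_{L^2})$.

Let $\tau\le1$. Choose a smooth function $\phi$ of $d$ which equals $\phi_0$ on $S_0$ and $\phi_k$ on $S_k\setminus G_k$, and which satisfies
\[
|\phi-\phi_k|\le\tau,\qquad|\nabla^i\phi|\le C_i\tau h_k^{-i}\quad\text{on }G_k,\quad i\ge1.
\]
Put $\zeta=\eta_Ke^\phi$ and $v=\zeta u\in\cH_0$. The function $\zeta$ is constant on each cell. For $k<K$, the quantities $E_k(v)$ and $e^{2\phi_k}E_k(u)$ are comparable, uniformly in $\tau$.

Testing the equation with $\zeta Jv$ gives
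\[
a_Q(v,Jv)=\int F\,\overline{\zeta Jv}+\big(a_Q(\zeta u,Jv)-a_Q(u,\zeta Jv)\big).
\]
Every term of the difference in parentheses contains a derivative of $\zeta$. It is therefore supported in the gaps $G_1,\dots,G_K$, where $Q=0$ and $Jv=v$. By the Leibniz rule, the gap $G_k$ with $k<K$ contributes at most
\[
C\tau e^{\phi_k}\Gamma_kE_k(v)^{1/2}\le C\tau E_k(v),
\]
and $G_K$ contributes at most $Ce^{\phi_K}\Gamma_KE_K(v)^{1/2}$. Let $Y^2=\sum_kE_k(v)$. Lemma \ref{coercive} yields
\[
Y^2\le C\tau Y^2+CY\Big(\sum_{k\le K}e^{2\phi_k}F_k^2\Big)^{1/2}+CYe^{\phi_K}\Gamma_K.
\]
We fix $\tau$ so small that the first term on the right can be absorbed. Then
\[
\sum_{k<K}e^{2\phi_k}E_k(u)\le C\sum_ke^{2\phi_k}F_k^2+Ce^{2\phi_K}\Gamma_K^2.
\]
Apply this with $\phi_k$ replaced by $\min(\phi_k,L-\tau k)$. The last term then tends to zero as $K\to\infty$. Letting $L\to\infty$ afterwards proves \eqref{weighted}.
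\end{proof}

We must still check that this decay is stronger than the amplification in the wells.

\begin{lem}\label{smooth}
Let $u\in\cH$ satisfy $(P-\lambda)u=0$ in $U\cap\{d<\delta\}$, and let $\sum e^{2\tau k}E_k(u)<\infty$. Extend $u$ by zero to $\Omega\setminus U$. Then $u$ and $Qu$ are smooth near $\Sigma$, the equation $(P-\lambda)u=0$ holds across $\Sigma$, and
\[
\|u\|_{H^m(\Omega)}^2\le C\sum_ke^{2\tau k}E_k(u).
\]
\end{lem}

\begin{proof}
Since $\kappa<1$, every power of $(h_k\rho_k)^{-1}$ is $O(e^{\tau k/4})$. Together with $\sigma_k\ge\rho_k^s$ and \eqref{b1}, this bounds the $H^m(U)$ norm, and gives $\|u\|_{L^2(S_k)}=O(e^{-3\tau k/4})$.

On $S_k$ we have $|\nabla^iQ|\le C_i(h_k\rho_k)^{-2m-i}$, and $\rho_{k+1}$ is comparable to $\rho_k$. Interior estimates on balls of radius $ch_k\rho_k$ give, for large $k$,
\[
\sup_{S_k}\big(|\nabla^iu|+|\nabla^i(Qu)|\big)\le C_i(h_k\rho_k)^{-C_i}\|u\|_{L^2(S_{k-1}\cup S_k\cup S_{k+1})}=O(e^{-\tau k/2}).
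\]
All derivatives of $u$ and $Qu$ therefore tend to zero at $\Sigma$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s4}

Take $U=\Omega\setminus\overline D$, $\delta<\varepsilon$ and $M_k=M_0$. The condition $\sigma_k\le\sigma_0$ holds when $\rho_0$ is small. Since $N>n$, we can choose $\beta$ close to $0$ and $\kappa$ close to $1$ so that
\[
\kappa N>(1+\beta)(n-1)+1.
\]
The function $\Phi(t)=t^{\frac n{2m}}\log^{-N}(e+t)$ satisfies $\Phi(t)\le C\Phi(t')$ for $0\le t\le t'$. By \eqref{Qsize},
\[
\int_\Omega\Phi(|Q|)\le C\sum_{k\ge1}h_k^{1-n}\Big(\log\frac1{\rho_k}\Big)^{-N}
\le C\sum_{k\ge1}\frac{k^{(1+\beta)(n-1)}}{(k^\kappa+\log(1/\rho_0))^N}.
\]
The series converges, and its sum tends to zero as $\rho_0\to0$. We fix $\rho_0$ so that \eqref{orlicz} holds.

We first prove existence. Given $f\in\mathcal B$, let $u_0$ be the extension \eqref{lift}, supported in $\{d>2\delta\}\setminus D$. Put $F=-(-\Delta)^mu_0$. It is supported in $S_0$, and $\|F\|_{L^2}\le C\|f\|_{\mathcal B}$. Lemma \ref{coercive} gives $v\in\cH$ with $Pv=F$ in $U$. Proposition \ref{agmon}, with $\phi_k=\tau k$ and $F_k=0$ for $k\ge1$, gives
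\[
\sum_ke^{2\tau k}E_k(v)\le C\|f\|_{\mathcal B}^2.
\]
Extend $u=u_0+v$ by zero to $\overline D$. By Lemma \ref{smooth} and elliptic regularity in $U$, we have $u\in C^\infty(\Omega)\cap X_Q$, $\|u\|_{H^m}\le C\|f\|_{\mathcal B}$, and $Pu=0$ in $\Omega$. Also $\gamma u=f$. As $u=0$ in $D$, the same function solves $(P+q)u=0$ for every $q\in L^\infty(D)$.

For uniqueness, let $u\in X_{Q+q}$ solve the problem with $f=0$. Then $Pu=0$ in $U$, and Proposition \ref{agmon} gives $u=0$ in $U$. Hence $Qu=0$, and $u$ is an integrable solution of $((-\Delta)^m+q)u=0$ in $\R^n$, supported in $\overline D$. Thus $u=-c|\cdot|^{-s}*(qu)$. Iterating Young's inequality gives $u\in L^2$, and so $u\in H^{2m}(\R^n)$.

For $w\in H^2(\R^n)$ supported in $\overline D$ and $t>0$, Plancherel's formula and Poincar\'e's inequality give
\[
\|e^{tx_1}\Delta(e^{-tx_1}w)\|_{L^2}\ge2t\|\p_1w\|_{L^2}\ge ct\|w\|_{L^2}.
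\]
Applying this $m$ times, we get
\[
(ct)^m\|e^{tx_1}u\|_{L^2}\le\|q\|_{L^\infty}\|e^{tx_1}u\|_{L^2}.
\]
For large $t$ this forces $u=0$.

The solution does not depend on $q$, and by \eqref{dn} neither does the Dirichlet--to--Neumann map. This proves Theorem \ref{thm1}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Take $D=\{x\in\Omega:\dist(x,\p\Omega)>t\}$ and $q_j'=q_j1_{D\cap\{|q_j|\le1/t\}}$. For small $t$ we have $\|q_j'-q_j\|_{L^p}<\varepsilon/2$. Apply Theorem \ref{thm1} with a small parameter $\varepsilon'$ in place of $\varepsilon$. Since $|Q|^p\le C\Phi(|Q|)+1$ and $|\supp Q|\le C\varepsilon'$, we can arrange that $\|Q\|_{L^p}<\varepsilon/2$. Now put $\tilde q_j=Q+q_j'$.
\end{proof}

\begin{rem}
The construction also extends the counterexample to unique continuation of \cite{KT} to all $m$. Take the same parameters with $U=\Omega\setminus\Sigma$, and a ball $O\Subset D\cap S_0$. For $F\in L^2(O)$, let $u\in\cH$ solve $Pu=F$ in $U$. The map $F\mapsto u|_O$ is compact, symmetric and injective, so it has an eigenvalue $1/\lambda\ne0$. The corresponding $u$ vanishes outside $\overline D$ by Proposition \ref{agmon}. By that proposition and Lemma \ref{smooth}, it is a nonzero compactly supported $H^m$ solution of
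\[
((-\Delta)^m+Q-\lambda1_O)u=0\quad\text{in }\R^n.
\]
The potential belongs to $L^p$ for all $p<\frac n{2m}$.
\end{rem}

\section{Proof of Theorem \ref{thm2}}\label{s5}

Take $U=\Omega\setminus\Sigma$, $\beta=\kappa=\frac12$, and
\[
M_k=\lceil M_0\,\omega(\rho_k)^{1/n}\rceil.
\]
Since $\rho^s\omega(\rho)\to0$ as $\rho\to0$, we have $\sigma_k\le\sigma_0$ for small $\rho_0$. For $1\le p<p_*$, \eqref{Qsize} gives
\[
\int_\Omega|Q|^p\le C\sum_{k\ge1}h_k^{1-2mp}\omega(\rho_k)\rho_k^{n-2mp}
\le C\sum_{k\ge1}h_k^{1-2mp}\rho_k^{2m(p_*-p)}\log\frac e{\rho_k}.
\]
The sum is finite and tends to zero with $\rho_0$.

With this choice of $M_k$, \eqref{b2} becomes
\begin{equation}\label{l2}
\|v\|_{L^2(S_k)}\le Ch_k^mE_k(v)^{1/2},\qquad k\ge0.
\end{equation}
As $h_k\to0$, Rellich's theorem shows that $\cH$ is compactly embedded in $L^2(\Omega)$. For $F\in L^2(\Omega)$, let $TF\in\cH$ be the solution of $Pu=F$ in $U$ given by Lemma \ref{coercive}. The operator $T$ is compact, self-adjoint and injective on $L^2(\Omega)$. It commutes with $1_D$, because $1_D$ preserves $\cH$ and $a_Q(1_Du,v)=a_Q(u,1_Dv)$.

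We claim that $H_Q=T^{-1}$. If $u$ is in the domain of $H_Q$, then $u-TH_Qu$ is an integrable solution of the homogeneous problem in $U$. It vanishes by Proposition \ref{agmon}.

Conversely, let $u=TF$. We have to show that $Qu\in L^1$ and that $Pu=F$ holds across $\Sigma$. By \eqref{l2}, Proposition \ref{agmon} applies with $F_k=Ch_k^m\|F\|_{L^2(S_k)}$. Since $h_{k+1}/h_k\to1$, we may take $e^{\phi_k}=h_k^{-m}$ for large $k$, and $\phi_k$ constant for the remaining $k$. We obtain
\begin{equation}\label{gain}
\sum_kh_k^{-2m}E_k(u)\le C\|F\|_{L^2}^2.
\end{equation}
By \eqref{b3} and the Cauchy--Schwarz inequality,
\[
\|Qu\|_{L^1}\le C\Big(\sum_kh_k\Big)^{1/2}\|F\|_{L^2}<\infty.
\]

Let $\varphi\in C_0^\infty(\Omega)$. Then $a_Q(u,\eta_K\varphi)=\int\eta_KF\overline\varphi$. The difference between $a_Q(u,\eta_K\varphi)$ and $a_Q(\eta_Ku,\varphi)$ is an integral over $G_K$. Since $|G_K|\le Ch_K$, it is bounded by
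\[
C_\varphi h_K^{-m}\sum_{i=0}^mh_K^{i-m}\|\nabla^iu\|_{L^1(G_K)}\le C_\varphi h_K^{1/2-m}E_K(u)^{1/2},
\]
and this tends to zero by \eqref{gain}. On the other hand,
\[
a_Q(\eta_Ku,\varphi)=\int\eta_Ku\,\overline{P\varphi}\longrightarrow\int u\,\overline{P\varphi},
\]
since $u$ and $Qu$ are integrable. Hence $Pu=F$ in $\mathcal D'(\Omega)$, which proves the claim.

It follows that $H_Q$ is self-adjoint, has compact resolvent, and commutes with $1_D$. The same holds for $H_{Q+q}=H_Q+q$ when $q\in L^\infty(D)$ is real.

Let $\lambda\notin\operatorname{spec}H_{Q+q}$, and let $u_0$ be as in Section \ref{s4}. The unique solution of \eqref{dir} in $X_{Q+q}\cap L^2$ is
\[
u=u_0+v,\qquad v=(H_{Q+q}-\lambda)^{-1}F,\qquad F=-((-\Delta)^m-\lambda)u_0.
\]
Since $1_DF=0$, we have $1_Dv=0$ and $qv=0$. Thus $u$ also solves \eqref{dir} with the potential $Q$. This gives $\Lambda_{Q+q}(\lambda)=\Lambda_Q(\lambda)$ when $\lambda\notin\operatorname{spec}H_Q$ as well.

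It remains to prove the $H^m$ bound. We have $v=T(F+\lambda v)$, so $\|v\|_\cH\le C_\lambda\|f\|_{\mathcal B}$. By \eqref{l2}, Proposition \ref{agmon} applies to $v$ with
\[
F_0=C_\lambda\|f\|_{\mathcal B},\qquad F_k=C|\lambda|h_k^{2m}E_k(v)^{1/2},\quad k\ge1.
\]
Take $\phi_k=\min(\tau k,L)$, so that both sides of \eqref{weighted} are finite. Since $h_k\to0$, all but a fixed finite number of the terms on the right can be absorbed on the left. Letting $L\to\infty$, we get $\sum e^{2\tau k}E_k(v)\le C_\lambda\|f\|^2_{\mathcal B}$. Lemma \ref{smooth} completes the proof. \qed

\section{Proof of Theorem \ref{thm3}}\label{s6}

Suppose first that $p_*=\frac n{2m}$. The form $a(u,v)+\int q_ju\overline v$ is then closed and semibounded on $H_0^m(\Omega)$; see \cite[Appendix A]{KU}. The associated self-adjoint operator is a restriction of $H_{q_j}$, and so it equals $H_{q_j}$. Therefore $\Lambda_{q_j}(i)$ is the variational Dirichlet--to--Neumann map of the potential $q_j-i$, for which $0$ is not a Dirichlet eigenvalue. By \cite[Theorem 1.1]{KU}, $q_1=q_2$.

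Now let $p_*=2$. Fix $\xi\in\R^n$ and a unit vector $\eta\perp\xi$. For large $t$ put
\[
\lambda=(t+i)^{2m},\qquad\theta_\pm=\frac\xi{2t}\pm\Big(1-\frac{|\xi|^2}{4t^2}\Big)^{1/2}\eta,\qquad w_\pm=e^{i(t+i)\theta_\pm\cdot x}.
\]
As $|\theta_\pm|=1$, the functions $w_\pm$ solve $((-\Delta)^m-\lambda)w_\pm=0$. They are bounded on $\Omega$ uniformly in $t$, and $w_+w_-\to e^{i\xi\cdot x}$ uniformly as $t\to\infty$.

Since $q_jw_+\in L^2$, the solution of \eqref{dir} with the potential $q_j$ and the data $\gamma w_+$ is
\[
u_j=w_+-(H_{q_j}-\lambda)^{-1}(q_jw_+).
\]
By self-adjointness,
\[
\|u_j-w_+\|_{L^2}\le C\|q_j\|_{L^2}|\operatorname{Im}\lambda|^{-1}=O(t^{1-2m}).
\]
Lemma \ref{identity} gives $\int q_1u_1w_-=\int q_2u_2w_-$. Letting $t\to\infty$, we obtain
\[
\int_\Omega(q_1-q_2)e^{i\xi\cdot x}dx=0
\]
for all $\xi$. Hence $q_1=q_2$. \qed

\appendix
\section{The Dirichlet--to--Neumann map for integrable potentials}\label{app}

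Let $\mathcal U$ be a collar of $\p\Omega$ in which $q=0$ and the solution $u$ of \eqref{dir} is of class $H^m$. The right hand side of \eqref{dn} vanishes for $v\in C_0^\infty(\mathcal U)$. By density it vanishes for all $v\in H_0^m(\Omega)$ supported close to $\p\Omega$. It therefore depends only on $\gamma v$.

Let $\chi\in C^\infty(\overline\Omega)$ be real, equal to $1$ near $\p\Omega$, and supported close to $\p\Omega$. For $f\in\mathcal B$, let $\tilde u\in H^m(\Omega)$ solve $(-\Delta)^m\tilde u=0$, $\gamma\tilde u=f$, and put
\begin{equation}\label{lift}
u_0=\chi\tilde u.
\end{equation}
Then $\gamma u_0=f$ and $qu_0=0$. By interior regularity,
\[
\|u_0\|_{H^m}+\|(-\Delta)^mu_0\|_{L^2}\le C\|f\|_{\mathcal B}.
\]
If $H_q$ is self-adjoint and $\lambda\notin\operatorname{spec}H_q$, it follows that
\[
u_0-(H_q-\lambda)^{-1}((-\Delta)^m-\lambda)u_0
\]
is the unique solution of \eqref{dir} in $X_q\cap L^2$.

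\begin{lem}\label{identity}
Let $u_j\in X_{q_j}$, $j=1,2$, be the solutions of \eqref{dir} with the same $f$ and $\lambda$, and assume that $\Lambda_{q_1}(\lambda)f=\Lambda_{q_2}(\lambda)f$. If $w\in C^\infty(\overline\Omega)$ satisfies $((-\Delta)^m-\lambda)w=0$, then
\[
\int_\Omega(q_1u_1-q_2u_2)w\,dx=0.
\]
\end{lem}

\begin{proof}
Put $u=u_1-u_2$ and $L=(-\Delta)^m-\lambda$. Since $\gamma u=0$, we can integrate by parts in \eqref{dn} with $v=\overline{\chi w}$. The hypothesis then gives $\int uL(\chi w)=0$. Testing the two equations with $(1-\chi)w\in C_0^\infty(\Omega)$ gives
\[
\int uL((1-\chi)w)=-\int(q_1u_1-q_2u_2)w.
\]
We add these identities and use $Lw=0$.
\end{proof}

\end{document}
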